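\documentclass[prd,onecolumn,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{booktabs}
\newcommand{\Lm}{\mathcal{L}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Od}{\Omega_{de}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1 :}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Sharp Constraints on the Accelerating Universe in General $f(R,\mathcal{L}_{m})$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract}: We constrain cosmic acceleration for all stable $f(R,\Lm)$ Lagrangians that have $f_{RR}\neq0$, admit dust of every density and have a regular vacuum limit. If $f_{RR}>0$, the amount of quintessence between two epochs is bounded by the fifth force and the sound speed at those epochs. Couplings at the Cassini level allow only $1+w\lesssim3\times10^{-3}$. If $f_{RR}<0$, there is no de Sitter attractor: an eternally accelerating solution either ends on a unique unstable de Sitter point or has $a=O(t^3)$ in the Einstein frame. Both bounds are attained. Appreciable quintessence, a persistently weak coupling and an attractor of $\Lambda$CDM type are therefore incompatible. We also find every Lagrangian of the class in which matter is cold and feels no fifth force. The limiting one, $f=-\Lm^2/[2(R-2\Lambda)]$, has as many parameters as $\Lambda$CDM. It predicts a quintessence slope $\sqrt{2/3}$, inside a published $68\%$ interval from DESI DR2, CMB and DESY5 data. For $\Omega_{m0}=0.315$ it gives $w_0\approx-0.90$, $q_0\approx-0.425$, $j_0\approx0.585$ and $0.62<z_t<0.69$, with analytic error bounds.
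\end{abstract}

\maketitle

\section{Introduction}

Type Ia supernovae show that the cosmic expansion is accelerating \cite{SN}, and recent baryon acoustic oscillation data suggest that its source may evolve \cite{DESI}. This has renewed interest in extensions of General Relativity (GR) as alternatives to the cosmological constant.

For $f(R)$ gravity the possibilities are limited by results that apply to whole classes of Lagrangians. A light scalar conflicts with Solar System tests \cite{Chiba}, and many power-law models lose the matter era \cite{APT}. Chameleon screening allows only a small change of the conformal factor \cite{WHK}, and the viable models are argued to expand as $\Lambda$CDM does \cite{CD}.

The $f(R,\Lm)$ theory \cite{BBHL,HL} couples curvature to the matter Lagrangian, and its cosmology has mostly been tested one model at a time. Devi, Narawade and Mishra \cite{DNM} fitted $f=R/2+\alpha R^2+\Lm^\beta$ to Hubble and Pantheon$^+$ data. They found $\beta\approx1.33$ and reported quintessence today, followed by convergence to $\Lambda$CDM. Later studies use other functions and newer data \cite{DMT,NC}. For general $f$, the scalar-tensor form is known \cite{TK}, and separable Lagrangians reduce to $f(R)$ gravity with a redefined fluid \cite{BJA}.

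The closest work to ours concerns a scalar that decouples from dust, found by Minazzoli and Hees and studied by them also with a potential \cite{MH}. This decoupling occurs in entangled relativity, $f\propto\Lm^2/R$ \cite{LMC}. Minazzoli, Wavasseur and Chehab singled out that Lagrangian by requiring it to contain the solutions of GR, and left its acceleration as an open question \cite{MWC}. Late-time bounds on acceleration are known for multi-exponential scalar potentials \cite{STT}. Here we obtain sharp bounds without choosing a Lagrangian or a potential, and use them to select a model.

Section \ref{secII} sets up the equations, and Section \ref{secIII} derives the general constraints. In Section \ref{secIV} these are combined with published measurements. Sections \ref{secV} and \ref{secVI} treat the cosmographic parameters and the diagnostic tests, and Section \ref{secVII} concludes. The work is analytic and contains no new fit to data.

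\section{Mathematical Formalism}\label{secII}

With $8\pi G=1$ and signature $(-,+,+,+)$, the action is \cite{HL}
\begin{equation}
S=\int d^4x\sqrt{-g}\,f(R,\Lm),\qquad \Lm=-n .
\end{equation}
Here $n=\sqrt{-g_{\mu\nu}J^\mu J^\nu}/\sqrt{-g}$ is the rest-mass density of dust. The fluid constraints, including $\partial_\mu J^\mu=0$, are imposed by multipliers outside $f$ \cite{Brown,BJA}. Radiation, where needed, is a conformally invariant term outside $f$. We write $f_L=\partial f/\partial\Lm$. With this sign of $\Lm$, GR is $R/2+\Lm$, and the model of Ref.~\cite{DNM} corresponds to $R/2+\alpha R^2-n^\beta$.

Define the Legendre transform
\begin{equation}
\phi=2f_R,\qquad U(\phi,n)=\tfrac12\phi R-f .
\end{equation}
Its derivatives are
\begin{equation}\label{Uder}
U_\phi=\frac R2,\quad U_n=f_L,\quad U_{\phi\phi}=\frac1{4f_{RR}},\quad
U_{n\phi}=\frac{f_{RL}}{2f_{RR}},\quad U_{nn}=\frac{f_{RL}^2}{f_{RR}}-f_{LL}.
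\end{equation}
We call a smooth $f$ \emph{admissible} if it satisfies three conditions.
\begin{itemize}
\item[(A1)] $f_{RR}\neq0$, and $(R,n)\mapsto(\phi,n)$ maps the domain one-to-one onto $I\times(0,\infty)$. Here $I\subset(0,\infty)$ is an interval that contains those of its endpoints which are finite and positive.
\item[(A2)] $U_n>0$ and $U_{nn}\ge0$.
\item[(A3)] As $n\to0$, $U\to U_0(\phi)$ and $U_\phi\to dU_0/d\phi$ locally uniformly, with $U_0$ smooth.
\end{itemize}
Condition (A1) says that $f_R$ is a positive, independent field, at each value of which matter may have any density. We shall see that (A2) excludes ghost and gradient instabilities, and (A3) gives a regular vacuum. The domain is connected, so $f_{RR}$ has one sign.

Put $\chi=\ln\phi$ and $\tilde g_{\mu\nu}=\phi g_{\mu\nu}$. The density in this Einstein frame is $\tilde n=\phi^{-3/2}n$, and up to a boundary term
\begin{equation}\label{Eaction}
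S=\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R}2-\frac34(\tilde\nabla\chi)^2-\E(\chi,\tilde n)\right],\qquad
\E=\phi^{-2}U(\phi,\phi^{3/2}\tilde n).
\end{equation}
The vacuum potential, the enthalpy per unit rest mass and the pressure are
\begin{equation}
V=\frac{U_0}{\phi^{2}},\qquad h=\frac{\partial\E}{\partial\tilde n}=\frac{f_L}{\sqrt{2f_R}},\qquad P=\tilde nh-\E .
\end{equation}
The logarithmic derivatives of $h(\chi,\tilde n)$ give the sound speed and the scalar charge of matter,
\begin{equation}\label{inv}
c_s^2=\frac{\partial\ln h}{\partial\ln\tilde n}=\frac{nU_{nn}}{U_n}
=\Lm\frac{f_{RR}f_{LL}-f_{RL}^2}{f_Lf_{RR}},\qquad
\xi=-2\frac{\partial\ln h}{\partial\chi}=1-\frac{2\phi U_{n\phi}}{U_n}-3c_s^2 .
\end{equation}
The coupling in Eq.~\eqref{Eaction} contains no derivative of $\chi$. Short waves therefore travel at speeds $1$ and $c_s$, and (A2) states that the fluid has positive inertia and $c_s^2\geq0$. The canonical scalar is $\sqrt{3/2}\,\chi$. For cold matter and a long-range, unscreened scalar, the standard formulae \cite{DEF} give
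\begin{equation}\label{ppn}
\frac{G_{\rm eff}}{G}=1+\frac{\xi^2}3,\qquad \gamma_{\rm PPN}=\frac{3-\xi^2}{3+\xi^2}.
\end{equation}
We measure the departure from freely falling dust by
\begin{equation}
\delta(\phi)=\sup_{n>0}\left(|\xi|+3c_s^2\right).
\end{equation}

A separable Lagrangian has $\xi+3c_s^2=1$, so $\delta\ge1$. For the model of Ref.~\cite{DNM},
\begin{equation}
c_s^2=\beta-1,\qquad \xi=4-3\beta,\qquad V=\frac{(1-\phi^{-1})^2}{16\alpha}.
\end{equation}
At $\beta\approx1.33$ its dust has the sound speed of radiation. Its potential has no critical point with $V>0$, so there is no de Sitter solution to which it could converge (see Ref.~\cite{ALM} for the global dynamics of quadratic gravity with a fluid). We ask whether any other $f$ can do better.

Let $\tilde g$ be a flat FLRW metric with scale factor $a$, proper time $t$ and $H=\dot a/a>0$. Cosmological quantities refer to this frame unless stated otherwise. We take atomic rest energies to be part of $\Lm$, so clocks made of cold matter measure $h^2\tilde g$. This is the Einstein frame when $\delta=0$. The field equations are $\tilde n\propto a^{-3}$ and
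\begin{equation}\label{FE}
3H^2=\tfrac34\dot\chi^2+\E,\qquad -2\dot H=\tfrac32\dot\chi^2+\tilde nh,\qquad
\tfrac32(\ddot\chi+3H\dot\chi)=-\E_\chi .
\end{equation}
A prime will denote $d/dN$, with $N=\ln a$. Introduce
\begin{equation}
x=\frac{\chi'}2,\qquad D=\frac{\tilde nh}{2H^2}>0,\qquad k=\frac{\phi U_\phi}{U},\qquad \ell=-\frac{V_\chi}{V}.
\end{equation}
Then $\E=3H^2(1-x^2)$, and the deceleration parameter satisfies $1+q=-H'/H=3x^2+D$. Since $\E_\chi=(k-2)\E+\frac32\tilde nh$, the scalar equation for $\E>0$ is
\begin{equation}\label{xeq}
x'=(1-x^2)(2-k-3x)-(1-x)D .
\end{equation}
Dark energy has density $\rho_{de}=\frac34\dot\chi^2+V$ and pressure $w\rho_{de}=\frac34\dot\chi^2-V$. With $\Od=\rho_{de}/3H^2=1-\Omega_m$, this gives
\begin{equation}\label{wx}
(1+w)\Od=2x^2 .
\end{equation}

\section{The Constraints on the Lagrangian}\label{secIII}

\head{Result 1 (the branch $f_{RR}>0$)}
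\emph{Let $f$ be admissible with $f_{RR}>0$. If $\delta_i=\delta(\phi_i)<1$ at two values $\phi_1,\phi_2\in I$, then}
\begin{equation}\label{range}
|\ln(\phi_2/\phi_1)|\le2\left(\artanh\delta_1+\artanh\delta_2\right).
\end{equation}
\emph{Any quintessence phase ($\Od>0$, $w>-1$) that begins and ends at these values obeys}
\begin{equation}\label{budget}
\int\sqrt{(1+w)\Od}\;dN\le\sqrt2\left(\artanh\delta_1+\artanh\delta_2\right).
\end{equation}
\emph{Both bounds are attained.}

\emph{Proof.} Take $r=\phi_2/\phi_1>1$, and write $U_i$ and $k_i$ for the values at $(\phi_i,n)$. By (A2), $U_i\to\infty$ as $n\to\infty$. At $\phi=\phi_i$, Eq.~\eqref{inv} gives
\[
(1-\delta_i)U_n\le2\phi U_{n\phi}\le(1+\delta_i)U_n .
\]
Integrate from $1$ to $n$ and divide by $2U_i$. Every limit point of $k_i$ as $n\to\infty$ then lies in $[(1-\delta_i)/2,(1+\delta_i)/2]$. In particular, $0<k_i<1$ for large $n$.

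By Eq.~\eqref{Uder}, $U$ is convex in $\phi$, so it lies above its tangents at $\phi_1$ and $\phi_2$:
\[
U_2/U_1\ge1+k_1(r-1),\qquad U_1/U_2\ge1-k_2(r-1)/r .
\]
Both right-hand sides are positive. Multiplying the inequalities and cancelling $r-1$ gives
\[
r\le\frac{1-k_1}{k_1}\,\frac{k_2}{1-k_2}.
\]
The limit $n\to\infty$ yields Eq.~\eqref{range}. During a quintessence phase $x$ does not vanish, by Eq.~\eqref{wx}. The integral in Eq.~\eqref{budget} therefore equals $|\Delta\chi|/\sqrt2$, which proves the second bound.

For equality take $f=R/2-\Lambda+\Lm+\alpha(R+\Lm)^2$, with $\alpha,\Lambda>0$. Here
\[
U=\Lambda+\frac{(\phi-1)^2}{16\alpha}+\frac{1+\phi}2\,n,\qquad c_s^2=0,\qquad \xi=\frac{1-\phi}{1+\phi}.
\]
Equation \eqref{range} is an equality whenever $\phi_1\le1\le\phi_2$. So is Eq.~\eqref{budget}, on any solution passing monotonically from $\phi_1$ to $\phi_2$. $\square$

\medskip
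For the other branch we first need the shape of the potential. If $f_{RR}<0$, then $U$ and its limit $U_0$ are concave in $\phi$. In terms of $V$ this reads
\begin{equation}\label{concave}
V_{\chi\chi}+3V_\chi+2V\le0 .
\end{equation}
The set $\mathcal J=\{\phi\in I:U_0>0\}$ is an interval. On it $\ell=1+B/U_0$, where $B=U_0-\phi\,dU_0/d\phi$ is nondecreasing by concavity. Where $B<0$, the function $U_0$ increases strictly, and hence so does $B/U_0$. This proves the following property.
\begin{itemize}
\item[(S)] The set $\{\ell<1\}$ is a left-hand subinterval of $\mathcal J$, possibly empty, on which $\ell$ increases strictly.
\end{itemize}
In particular, $V$ has at most one critical point $\phi_*$ in $\mathcal J$, and it takes each positive value at most twice.

\head{Result 2 (the branch $f_{RR}<0$)}
\emph{Let $f$ be admissible with $f_{RR}<0$.}
\begin{itemize}
\item[(i)] \emph{There is at most one de Sitter point. It is unstable, with a homogeneous mode growing at least as fast as $a$.}
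\item[(ii)] \emph{A solution with $q\le0$ for all $t\in[t_1,\infty)$ either converges to that point or satisfies}
\begin{equation}
a(t)=O(t^3).
\end{equation}
\item[(iii)] \emph{In the second case, if also $\sup|\xi|<\sqrt3$ along the solution, then $\liminf_{t\to\infty}q\ge-2/3$.}
\end{itemize}
\emph{The constants $3$ and $-2/3$ are attained.} Parts (i) and (ii) place no limit on the size of $\xi$ or $c_s^2$. The condition in (iii) says that the fifth force is weaker than gravity.

\emph{Proof.} (i) A de Sitter point is a critical point of $V$ with $V=3H^2>0$. It is unique by (S), and Eq.~\eqref{concave} gives $V_{\chi\chi}\le-6H^2$ there. A perturbation of $\chi$ proportional to $a^p$ obeys $p^2+3p=-2V_{\chi\chi}/(3H^2)\ge4$, so one root has $p\ge1$.

(ii) The condition $q\le0$ gives $N\to\infty$ and $3x^2+D\le1$. Since $n'/n=-3(1-x)$, we have $n\to0$. By (A2), $U-nU_n\le U_0\le U$, that is, $-P\le V\le\E$. Also $-P=H^2(1-2q+3x^2)\ge H^2$. Therefore
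\begin{equation}\label{sandwich}
H^2\le V\le3H^2 ,
\end{equation}
and $\phi$ stays in $\mathcal J$.

The key quantity is $\mathcal M=a^{2/3}H^2(1-x)$. Equation \eqref{xeq} gives the identity
\begin{equation}\label{mono}
(\ln\mathcal M)'=(k-1)(1+x)-3\left(x-\tfrac13\right)^2-D .
\end{equation}
It suffices to bound $\mathcal M$. Indeed $1-x\ge1-1/\sqrt3$, so a bound on $\mathcal M$ bounds $d(a^{1/3})/dt=a^{1/3}H/3$. For any $\phi_1\in\mathcal J$ below $\phi$, concavity and $U(\phi_1,n)>0$ give
\begin{equation}\label{kbound}
k\le\frac{\phi}{\phi-\phi_1}.
\end{equation}
The Hubble rate decreases to a limit $H_\infty\ge0$, and there are three cases.

\emph{Case 1: $\inf\mathcal J=0$.} Letting $\phi_1\to0$ in Eq.~\eqref{kbound} gives $k\le1$. Hence $\mathcal M$ decreases.

\emph{Case 2: $\inf\mathcal J>0$ and $H_\infty>0$.} A concave $U_0$ grows at most linearly, so Eq.~\eqref{sandwich} confines $\phi$ to a compact subset of $\mathcal J$. There $U_n$ is bounded for small $n$, so $D\to0$. By (A3), $2-k-\ell\to0$ and $\E-V\to0$. Thus $x'$ is bounded. Since $\int3x^2dN\le\ln[H(t_1)/H_\infty]$, it follows that $x\to0$ and $V\to3H_\infty^2$. By (S) and continuity, $\phi$ converges. Equation \eqref{xeq} then shows that $x'$ tends to the limiting value of $\ell$, which must vanish. The solution converges to the de Sitter point.

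\emph{Case 3: $\inf\mathcal J>0$ and $H_\infty=0$.} Now $V\to0$, so $\phi$ tends either to infinity or to an endpoint of $\mathcal J$ at which $U_0=0$. At such an endpoint $dU_0/d\phi\ne0$ by concavity. Then $k$, and with it $x'$, would diverge with a fixed sign, contradicting $|x|\le1/\sqrt3$. Hence $\phi\to\infty$.

Fix $\phi_1\in\mathcal J$ and set $\eta=\phi_1/\phi$, so that $\eta\to0$ and $\eta'=-2x\eta$. Once $\eta\le1/2$, Eq.~\eqref{kbound} gives $(k-1)(1+x)\le4\eta$, and
\[
(\ln\mathcal M+12\eta)'\le4\eta(1-6x)-3\left(x-\tfrac13\right)^2 .
\]
For $x\ge1/6$ the right-hand side is nonpositive. For $x<1/6$ it is less than $28\eta-1/12$, which is eventually negative. So $\mathcal M$ is bounded.

(iii) The definition of $D$ gives
\[
D'/D=2(1+q)-3(1+c_s^2)-\xi x\le-1+\sup|\xi|/\sqrt3<0,
\]
so $D\to0$. In Cases 1 and 3, $\limsup k\le1$. Equation \eqref{xeq} then gives $x'\ge(1-x^2)(1-3x)-o(1)$, with $1-x^2\ge2/3$. Therefore $\liminf x\ge1/3$, and the claim follows from $q\ge3x^2-1$.

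The model \eqref{model} below attains both constants, as shown in Section \ref{secVI}. $\square$

\medskip
A weak coupling does not spoil the power-law bound for material clocks. If $\delta\le\bar\delta<1/3$ along the solution, then $|(\ln h)'|\le\bar\delta$. Their scale factor $ha$ is $O(a^{1+\bar\delta})$, while their time $\int h\,dN/H$ grows at least as $a^{1/3-\bar\delta}$. The exponent $3$ thus becomes at most $3(1+\bar\delta)/(1-3\bar\delta)$.

Results 1 and 2 together give the main constraint: \emph{every admissible Lagrangian with a de Sitter attractor obeys Eq.~\eqref{budget}.}

\head{Result 3 (cold, force-free matter)}
\emph{An admissible $f$ has $\xi\equiv c_s^2\equiv0$ if and only if $f_L^2/f_R$ is constant. Up to the normalisation of $n$, these Lagrangians are exactly}
\begin{equation}\label{class}
f(R,\Lm)=\min_{\phi\in I}\left[\tfrac12\phi R+\sqrt\phi\,\Lm-\phi^2V\right],
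\end{equation}
\emph{on the domain $R=2U_\phi$, with $V$ any smooth solution of the inequality \eqref{concave}. Each is equivalent to GR with dust and a minimally coupled scalar of potential $V$.}

\emph{Proof.} By Eq.~\eqref{inv}, both quantities vanish exactly when $h$ is constant. Rescaling $n$ sets $h=1$, so $U=U_0+n\sqrt\phi$ and $\E=V+\tilde n$. Then
\[
U_{\phi\phi}=\frac{d^2U_0}{d\phi^2}-\frac{n}{4\phi^{3/2}} .
\]
This has no zero for $n>0$ if and only if $U_0$ is concave, which is Eq.~\eqref{concave}. In that case $R=2U_\phi$ is invertible at each $n$, and the inverse Legendre transform is Eq.~\eqref{class}. Conditions (A1)--(A3) then hold. $\square$

\medskip
The coupling $\sqrt\phi\,\Lm$ is that of Ref.~\cite{MH}, and $V=0$ is entangled relativity \cite{LMC}. The new points are the completeness of the list and the restriction \eqref{concave}, which forbids even a constant positive potential. This restriction resembles the refined de Sitter conjectures \cite{swamp}, which have been imposed on curvature-matter couplings as an outside requirement \cite{BGS}. Here it follows from the existence of $f$ at all densities.

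\section{The Observational Inputs and The Constrained Parameters}\label{secIV}

We use two published results.
\begin{itemize}
\item \textbf{\textit{Cassini Data :}} The measured value is $\gamma_{\rm PPN}-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}. Where Eq.~\eqref{ppn} applies, this gives $|\xi|<6.2\times10^{-3}$ today, at $2\sigma$.
\item \textbf{\textit{DESI DR2, CMB and DESY5 Data :}} For flat, minimally coupled quintessence with canonical field $\varphi$ and $V\propto e^{-\lambda\varphi}$, Akrami, Alestas and Nesseris \cite{AAN} obtain, at $68\%$ confidence,
\begin{equation}\label{fit}
\lambda=0.698^{+0.173}_{-0.202},\qquad\Omega_{m0}=0.315\pm0.005,\qquad H_0=66.81\pm0.56~{\rm km/s/Mpc}.
\end{equation}
\end{itemize}

First let $f_{RR}>0$, and consider a quintessence phase covering $0\le z\le1$ with $\Od\ge0.2$. If $\delta\le6.2\times10^{-3}$ at both ends, Eq.~\eqref{budget} gives
\begin{equation}
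\left\langle\sqrt{1+w}\right\rangle^2\le\frac{8\artanh^2(0.0062)}{0.2\,(\ln2)^2}<3.3\times10^{-3},
\end{equation}
where the average is over $\ln a$. Cassini measures only the present charge of Solar System matter, so this bound on $\delta$ is an assumption. If it is imposed today only, keeping $1+w\ge0.1$ requires $\delta>0.06$ at $z=1$. The coupling would then have to fall about tenfold just before the present epoch.

Next take the force-free models with $V=\Lambda e^{-\ell\chi}$, where $\Lambda>0$ and $\ell$ are constant. Equation \eqref{concave} becomes $(\ell-1)(\ell-2)\le0$. Since $\lambda=\sqrt{2/3}\,\ell$, the theory allows
\begin{equation}
\sqrt{2/3}\le\lambda\le\sqrt{8/3}.
\end{equation}
This overlaps the interval \eqref{fit} only for $0.816\le\lambda\le0.871$, which points to the limiting case $\ell=1$. There $U=\Lambda\phi+n\sqrt\phi$ and $\sqrt\phi=n/(R-2\Lambda)$, so that
\begin{equation}\label{model}
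f(R,\Lm)=-\frac{\Lm^2}{2(R-2\Lambda)},\qquad R>2\Lambda .
\end{equation}
Its vacuum is the limit $n\to0$, $R\to2\Lambda$ at fixed $\phi$, where Eq.~\eqref{Eaction} is regular. A shift of $\chi$ only rescales $\Lambda$. The history that starts from a standard matter era therefore depends on $H_0$ and $\Omega_{m0}$ alone, as in $\Lambda$CDM.

The exponent of $\Lm$ can itself be constrained. For $\beta>1$, the choice $U=\Lambda\phi+n\phi^{1-1/\beta}$ gives the family
\begin{equation}\label{family}
f=-\frac n\beta\left[\frac{2(\beta-1)\,n}{\beta\,(R-2\Lambda)}\right]^{\beta-1},\qquad c_s^2=0,\qquad \xi=\frac2\beta-1 .
\end{equation}
The charge is constant and the potential is of cosmological size, so Eq.~\eqref{ppn} applies. Cassini then requires
\begin{equation}
|\beta-2|<0.013\qquad(2\sigma).
\end{equation}
TABLE~\ref{tab1} compares the two power-law families.

\begin{table}[h]
\caption{Constrained parameters of two Lagrangians containing a power $\beta$ of the matter density.}\label{tab1}
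\begin{tabular}{lcc}
\toprule
 & Model of Ref.~\cite{DNM} & Eq.~\eqref{family}\\
\midrule
$\beta$ & $1.331^{+0.091}_{-0.065}$ ($1\sigma$) & $2\pm0.013$ ($2\sigma$)\\
$c_s^2$ of dust & $\approx0.33$ & $0$\\
$\delta$ & $\ge1$ & $<6.2\times10^{-3}$\\
\bottomrule
\end{tabular}
\end{table}

In Ref.~\cite{AAN} the minimum $\chi^2$ is $1673.98$ with free $\lambda$, against $1680.70$ for $\Lambda$CDM and $1660.65$ for a phantom-crossing parametrization. The later recalibration of DESY5 has weakened the evidence for evolving dark energy \cite{DES}. We claim only that Eq.~\eqref{model} agrees with the fit \eqref{fit}.

\section{Cosmographic Parameters}\label{secV}

For the force-free models put $y=V/3H^2$. Equations \eqref{FE} and the definition $j=1+3\dot H/H^2+\ddot H/H^3$ of the jerk give
\begin{equation}\label{qj}
q=-1+\tfrac32\Omega_m+3x^2,\qquad j=1+9x^2-6\ell xy,\qquad y=1-\Omega_m-x^2 .
\end{equation}
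Thus $|x|$ and $y$ are fixed by $q$ and $\Omega_m$. We call a solution \emph{regular} if it starts from the standard matter era, with $a\propto t^{2/3}$, $x\to0$ and $\chi\to\chi_i$ as $t\to0$. Radiation is neglected here. The whole class \eqref{class} can then be tested by one inequality.

\head{Result 4 (a consistency relation)}
\emph{On a regular solution of any model \eqref{class}, for as long as $V>0$,}
\begin{equation}\label{jerk}
j\le1+9x^2-6|x|\,y\,\min\left\{1,\ \frac{6|x|}{2-3\Omega_mHt}\right\}.
\end{equation}
\emph{The model \eqref{model} gives equality at all times.}

\emph{Proof.} Equations \eqref{FE} can be written as
\[
\frac{d}{dt}(a^3H)=a^3V+\tfrac12a^3\tilde n,\qquad \frac{d}{dt}(3a^3Hx)=a^3V\ell .
\]
Integrals of this kind are familiar for exponential potentials \cite{Chimento}. Since $a^3\tilde n$ is constant, integration from $t=0$ gives $\int_0^ta^3V\,dt=a^3H(1-\frac32\Omega_mHt)>0$ and
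\begin{equation}\label{age}
x=\bar\ell\left(\tfrac13-\tfrac12\Omega_mHt\right),
\end{equation}
where $\bar\ell$ is the past average of $\ell$ with weight $a^3V$.

If $\ell(\chi_i)=0$, the field stays at rest and $j=1$. If $\ell(\chi_i)>0$, then $\chi$ increases, and $x$ and $\ell$ stay positive by (S). Either $\ell\ge1$ at time $t$, or $\ell$ has increased throughout and $\ell\ge\bar\ell$. If $\ell(\chi_i)<0$, then $\chi$ decreases, $x$ and $\ell$ stay negative, and $|\ell|$ increases. In every case $\ell x\ge|x|\min\{1,|\bar\ell|\}$. Equations \eqref{qj} and \eqref{age} now give the bound, with equality for $\ell\equiv1$. $\square$

\medskip
For the model \eqref{model}, Eq.~\eqref{age} turns bounds on the age into bounds on all the cosmographic parameters. The Appendix carries this out, with the results in TABLE~\ref{tab2}.

\begin{table}[h]
\caption{Bounds for the model \eqref{model} at $\Omega_{m0}=0.315$. They enclose the exact solution and do not include the observational error on $\Omega_{m0}$.}\label{tab2}
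\begin{tabular}{lcccccc}
\toprule
 & $w_0$ & $q_0$ & $j_0$ & $s_0$ & $z_t$ & $H_0t_0$\\
\midrule
Lower & $-0.902$ & $-0.427$ & $0.585$ & $0.148$ & $0.62$ & $0.933$\\
Upper & $-0.898$ & $-0.423$ & $0.586$ & $0.150$ & $0.69$ & $0.951$\\
\bottomrule
\end{tabular}
\end{table}

This model passes from deceleration to acceleration only once. Indeed $x>0$, so $j=(1-3x)^2+6x(1-y)>0$. The kinematic identity $q'=2q^2+q-j$ then gives $q'<0$ at every zero of $q$.

\section{Tests for the validation}\label{secVI}

We now apply the usual diagnostics to the regular solution of the model \eqref{model}. In the phase plane of exponential quintessence \cite{CLW}, it is the unique orbit leaving the matter point.

\head{EoS Parameter}
Put $u=x/\sqrt{\Od}$, so that $1+w=2u^2$. The equations of motion are
\begin{equation}\label{usys}
u'=(1-u^2)\left(\sqrt{\Od}-3u\right),\qquad \Od'=-3w\,\Od(1-\Od).
\end{equation}
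Initially $u\simeq\frac29\sqrt{\Od}$, so $\sqrt{\Od}-3u>0$. At a first zero of this difference we would have $u'=0$ and $\Od'>0$. The difference would be increasing there, which is impossible. Hence $w$ increases strictly and
\begin{equation}\label{wb}
0<1+w<\tfrac29\Od .
\end{equation}
The solution tends to $(u,\Od)=(\frac13,1)$, a sink with eigenvalues $-8/3$ and $-7/3$. Thus $w\to-7/9$, $q\to-2/3$, and $a/t^3$ has a positive limit. This proves that Result 2 is sharp.

\head{Statefinder Diagnostic}
With $s=(j-1)/[3(q-\frac12)]$ \cite{SSSA}, the present pair is $(j_0,s_0)\approx(0.585,0.149)$, in the quintessence region. The pair tends to $(2/9,2/9)$, and so stays away from the $\Lambda$CDM point $(1,0)$.

\head{$Om(z)$ Diagnostic}
Let $Z=(1+z)^3$ and $X=\rho_{de}/\rho_{de,0}$. The diagnostic \cite{SSS} is
\[
Om(z)=\frac{H^2/H_0^2-1}{Z-1}=\Omega_{m0}+(1-\Omega_{m0})\frac{X-1}{Z-1}.
\]
In $dX/dZ=(1+w)(X/Z)$, both factors are positive and decrease with $z$. So $X$ is strictly concave in $Z$, and $Om(z)$ decreases at every redshift.

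\head{Stability}
The model has $f_{RR}<0$, a sign usually rejected because of the Dolgov--Kawasaki instability \cite{DK}. By Result 3, however, its equations are those of GR with dust and a canonical scalar. The squared scalar mass is $\frac23V_{\chi\chi}=\frac23V>0$ at every density, so this instability is absent. Gravitational waves travel at the speed of light, and dust has $G_{\rm eff}=G$ and $\gamma_{\rm PPN}=1$.

\head{Age of the Universe}
Equations \eqref{wx} and \eqref{age} give the exact relation
\begin{equation}
H_0t_0=\frac{2}{3\Omega_{m0}}\left[1-3\sqrt{\tfrac12(1+w_0)(1-\Omega_{m0})}\right].
\end{equation}
For the central values in Eq.~\eqref{fit}, TABLE~\ref{tab2} gives $13.65<t_0<13.92$ Gyr.

\section{Conclusion}\label{secVII}

We have replaced the constraints on a single $f(R,\Lm)$ model by sharp constraints on all admissible Lagrangians. For $f_{RR}>0$, the fifth force and the sound speed limit the amount of quintessence. For $f_{RR}<0$, de Sitter space is never an attractor, and all other eternal acceleration obeys $a=O(t^3)$. The history reported in Ref.~\cite{DNM}, with appreciable quintessence today and a $\Lambda$CDM attractor, therefore cannot occur in an admissible theory whose matter stays cold and weakly coupled.

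Quintessence with exactly cold, force-free matter is possible, and Eq.~\eqref{class} lists all the admissible Lagrangians with such matter. The limiting model \eqref{model} has a standard matter era, one transition to acceleration and no parameter beyond those of $\Lambda$CDM. Its prediction $w_0\approx-0.90$ can be falsified, and Eq.~\eqref{jerk} tests the whole class.

The results do not cover Lagrangians that violate (A1)--(A3), including those linear in $R$. Result 1 gives no information when $\delta\ge1$, as in screened $f(R)$ models. The force-free models cannot cross $w=-1$. Finally, $\Lm$ has been treated as an effective dust Lagrangian. An extension to hot matter or fundamental fields would have to meet the further conditions discussed in Ref.~\cite{LMS}.

\section*{Appendix}

We derive TABLE~\ref{tab2}. Normalise $a=1$ at a chosen epoch with dark energy fraction $\Omega$. If $0\le1+w\le b<1$ at all earlier times, then $1\le\rho_{de}(a)/\rho_{de}(1)\le a^{-3b}$. Hence $T(b)\le Ht\le T(0)$, where
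\[
T(b)=\frac23\int_0^1\frac{dv}{\sqrt{1-\Omega\,(1-v^{2-2b})}}
=\frac23\sum_{m=0}^\infty\Omega^m\prod_{i=1}^m\frac{2i-1}{2i+(1-b)^{-1}},\qquad
T(0)=\frac{2\artanh\sqrt\Omega}{3\sqrt\Omega},
\]
and $v=a^{3/2}$. All terms of the series are positive, and the lower bounds below use $m\le10$.

At $\Omega=0.685$, Eq.~\eqref{wb} allows $b=1/6$, and $T(1/6)>0.92$. Equation \eqref{age} with $\bar\ell=1$ gives $x_0<0.1885$, so $1+w_0<0.104$. Since $w$ increases, we may now take $b=1/9$ at all epochs up to the present. Then
\[
T(1/9)>0.933,\qquad T(0)<0.951,\qquad 0.1835<x_0<0.1864 .
\]
Equations \eqref{wx} and \eqref{qj} give the entries for $w_0$, $q_0$, $j_0$ and $s_0$.

For the transition, note that $q<0$ exactly when $\Omega-2x^2>1/3$. At $\Omega=0.347$ we have $T(0)<0.7654$, so $x>0.0834$, $q>0$ and $1+w>0.04$. At $\Omega=0.348$ we have $T(1/9)>0.761$, so $x<0.0853$ and $q<0$. The transition lies between these two values. By Eq.~\eqref{usys},
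\[
\ln(1+z_t)=\int\frac{1}{-3w}\;d\ln\frac{\Omega}{1-\Omega},
\]
taken from the transition to the present. The range of integration has length between $1.404$ and $1.410$, and $0.898<-w<0.96$ on it. Therefore $0.487<\ln(1+z_t)<0.524$, which gives $0.62<z_t<0.69$.

\end{document}
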